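\documentclass{article}
\usepackage{amsthm, amssymb, amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title{On the formation of non-generic singularities of mean curvature flow on all the leaves of a foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Non-cylindrical singularities of mean curvature flow are usually removed by moving the initial hypersurface to a nearby leaf of a foliation. We show that in high dimensions this can fail for all the leaves at once. For every $m$ there are a Riemannian metric on some $\R^{n+1}$, arbitrarily $C^m$-close to the Euclidean one, and a smooth foliation by closed hypersurfaces, such that the flow of every leaf forms a singularity modeled on the Angenent torus times $\R^{n-2}$. The same theorem gives, for $m\geq3$ and $n\geq m+4$, a mean convex flow that is singular at every time of an interval. Thus neither ``almost every leaf is generic'' nor ``almost every time is regular'' holds in all dimensions under a fixed finite amount of ambient regularity.

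\tableofcontents

\section{Introduction}

We consider closed $n$-dimensional hypersurfaces moving by mean curvature flow (MCF),
\begin{align}
\partial_t X=-H\nu ,
\end{align}
continued through singularities by the level set flow \cite{ES,CGG,Ilm92}. By Huisken's monotonicity formula \cite{Hui}, singularities are modeled on self-shrinkers. Colding and Minicozzi \cite{CM12} showed that the only non-flat, entropy stable, smooth embedded ones are round spheres and cylinders. These are called the generic singularities.

Much is now known about them. The limit cylinder is unique \cite{CM15}. Gang \cite{Gang} found the normal form of the rescaled flow near $\mathbb{S}^1\times\R^3$, as a step toward mean convexity and isolation. Bamler and Lai \cite{BL} proved mean convexity near every cylindrical singularity. Daniels-Holgate, Hershkovits and Sz\'ekelyhidi \cite{DHS} showed that a flow with only generic singularities has finitely many singular points after a small perturbation. Fang, Han and Wang \cite{FHW} proved that mean convex surfaces in $\R^3$ have finitely many singular times.

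Behind this theory stands Huisken's conjecture \cite[Problem 8]{Ilm03}, which says that generic initial data produce no other singularities. The successful approach to it has been one-sided perturbation. One places the initial hypersurface in a foliation and tries to prove the following.
\begin{itemize}
\item[(I)] Almost every leaf, or at least a dense set of leaves, forms only generic singularities.
\end{itemize}
One-sided perturbations led to the proof of the conjecture in $\R^3$ \cite{CCMS,CCS,BK}, and in $\R^4$, $\R^5$ and $\R^6$ under entropy bounds \cite{CMS}. A companion statement concerns mean convex flows, whose time slices themselves form a foliation.
\begin{itemize}
\item[(II)] A mean convex flow is smooth at almost every time.
\end{itemize}
This was proved by White \cite{Whi00} for $n=2$, and by Colding and Minicozzi \cite{CM16} for $n=3$.

Both statements resemble Sard's theorem, and it is natural to ask whether the dimension restrictions are only technical. In the present paper we show that they reflect a real obstruction. For every $m$, both (I) and (II) are false in high dimensions, for time-independent metrics arbitrarily $C^m$-close to the Euclidean metric. In our example for (I), all the leaves form the same unstable singularity, at the same time.

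We do not settle Huisken's conjecture, nor (I) or (II), for the Euclidean metric. What we show is that a proof of (I) or (II) in all dimensions has to use a number of derivatives of the ambient metric that grows at least linearly with the dimension.

The model for our result is Whitney's $C^m$ function whose critical values fill an interval \cite{Whit}. The closest geometric works are by Simon \cite{Sim} and Tsiamis \cite{Tsi}. They prescribed the singular set of one stable minimal hypersurface, respectively of one mean convex flow at its first singular time, by changing the metric. We have a different difficulty. One metric has to steer a continuum of flows into an unstable singularity, and these flows separate from each other rapidly.

We use three ideas. The first is a count. Let $\Sigma$ be a closed shrinker, and let $\mu$ be the top eigenvalue of its stability operator. When the scale drops by a factor $\lambda$, two flows near $\Sigma\times\R^k$ separate by a factor $\lambda^{2\mu}$. But a ball in the axis $\R^k$ splits into about $\lambda^k$ smaller balls. Since the flows are ordered, the distance between two of them is controlled by one number. We sort them by this number into about $\lambda^k$ groups, and send each group to its own ball. If $k>2\mu$, the groups become tighter from step to step.

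The second idea brings each group back to the shrinker. Off-diagonal terms of the metric act on the flow as a transport field. Such a field meets the flow several times. We prove that it still controls any finite number of modes, because different times correspond to Gaussians of different widths. Duality arguments of this kind were used for perturbations of initial data in \cite{SX,DHS}.

The third idea deals with a circularity. Away from its own ball, a flow may become singular or non-unique, and may cross the perturbations meant for other flows. Hence the perturbations cannot be chosen one after another. We choose them together, by applying Kakutani's theorem to probability measures on the space of Brakke flows.

The paper is organized as follows. The main theorem is stated in Section \ref{sec:main}. In Section \ref{sec:eff} we define the metrics and state three lemmas on the equations for the graph functions. The main theorem is proved in Section \ref{sec:proof}, and the lemmas in Sections \ref{sec:control}--\ref{sec:nonlinear}. The known facts on weak flows are collected in Appendix \ref{sec:weak}.

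We denote the Euclidean metric by $g_0$. The constants $C$, $C_0$, $C_1$ do not depend on the scale. The notation $A_i\ll B_i$ means that $\sup_i A_i/B_i\to0$ as the parameter $\tau_0$ of Section \ref{sec:eff} tends to infinity.

\section{Main Theorem}\label{sec:main}

Let $\Sigma\subset\R^{d+1}\setminus\{0\}$ be a closed, connected, embedded shrinker. Thus $H=\frac12y\cdot\nu$, where $\nu$ is the outer normal. Its stability operator
\begin{align}
L:=\Delta_\Sigma-\tfrac12\,y\cdot\nabla_\Sigma+|A|^2+\tfrac12
\end{align}
is self-adjoint for the measure $d\gamma:=e^{-|y|^2/4}d\mathcal{H}^d$. We write
\[
L\phi_j=\mu_j\phi_j,\qquad \mu:=\mu_1>\mu_2\geq\mu_3\geq\cdots,
\]
with the $\phi_j$ orthonormal and $\phi_1>0$. Since $LH=H$, we have $\mu\geq1$. We set
\[
\cC:=\Sigma\times\R^k\subset\R^{n+1},\qquad n:=d+k,
\]
and call $\{0\}\times\R^k$ the axis. The leaves of a foliation are indexed so that they move outward as $s$ increases.

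\begin{theorem}\label{THM:main}
Let $m\geq3$ and $k$ be integers with
\begin{align}\label{eq:dim}
k>m+2\mu ,
\end{align}
and let $\epsilon>0$. Then there are a smooth closed embedded hypersurface $M\subset\R^{n+1}$, a Cantor set $Z$ in the axis, and a time $T>0$ with the following property.

Let $\{M^s\}_{|s|\leq1}$ be any smooth foliation whose leaves are sufficiently $C^3$-close to $M$. Then there is a $C^m$ metric $g$ on $\R^{n+1}$, smooth outside $Z$, with
\[
\|g-g_0\|_{C^m}<\epsilon,
\]
such that $g-g_0$ has compact support disjoint from the leaves, and the level set flows $M^s_t$ in the metric $g$ satisfy the following.
\begin{itemize}
\item[(1)] For every $s$ outside a countable set there is a point $p_s\in Z$ such that
\begin{align}\label{eq:conv}
\frac{M^s_t-p_s}{\sqrt{T-t}}\longrightarrow\Sigma\times\R^k\qquad\text{as } t\uparrow T,
\end{align}
in $C^2_{loc}$ and with multiplicity one.
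\item[(2)] For each of the remaining $s$, the level set flow contains a smooth local solution of MCF that satisfies \eqref{eq:conv} for some $p_s\in Z$.
\end{itemize}
If $\Sigma$ is a round sphere, then $M$ can be taken convex, with $H>0$.
\end{theorem}

Taking for $\Sigma$ the torus of revolution found by Angenent \cite{Ang}, we see that (I) fails.

\begin{corollary}\label{COR:leaves}
For every $m$ and all sufficiently large $n$, there are metrics on $\R^{n+1}$ arbitrarily $C^m$-close to $g_0$, and foliations by smooth closed hypersurfaces, all of whose leaves form a singularity modeled on the Angenent torus times $\R^{n-2}$, in the sense of Theorem \ref{THM:main}.
\end{corollary}

Taking for $\Sigma$ a circle, we see that (II) fails.

\begin{corollary}\label{COR:times}
Let $m\geq3$ and $n\geq m+4$. There are metrics on $\R^{n+1}$ arbitrarily $C^m$-close to $g_0$, and smooth closed mean convex hypersurfaces, whose flows are singular at every time of a nontrivial interval.
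\end{corollary}

Theorem \ref{THM:main} and Corollary \ref{COR:times} will be proved in Section \ref{sec:proof}. We make two comments.
\begin{itemize}
\item[(A)] For the Angenent torus, numerical computation gives $\mu\approx3.74$ \cite{Ber}. With this value, \eqref{eq:dim} reads $n\geq m+10$. Our proofs do not use it.
\item[(B)] The metric depends on the foliation. The theorem makes no claim about initial hypersurfaces outside the foliation, so it does not disprove Huisken's conjecture for $g$.
\end{itemize}

\section{The Effective Equations}\label{sec:eff}

From now on we shift time so that the singular time is $0$. By \eqref{eq:dim} we can fix numbers $b$, $q$ and $\eta\in(0,\frac12)$ with
\begin{align}\label{eq:bq}
\frac m2<b,\qquad b+\mu<q<(1-\eta)\frac k2 .
\end{align}
Then we fix integers $J$ and $D$ with
\begin{align}\label{eq:JD}
\mu_{J+1}\leq-k,\qquad D\eta\geq2(k+\mu).
\end{align}

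\subsection{The linear equation}

We first work at unit scale. Points are written as $(Y,\xi)\in\R^{d+1}\times\R^k$, and time as $t=-e^{-\zeta}$ with $\zeta\geq0$. By the graph of a function $u(y,\xi,\zeta)$, $y\in\Sigma$, we mean the moving hypersurface
\begin{align}\label{eq:graph}
\Big(e^{-\zeta/2}\big(y+u(y,\xi,\zeta)\nu(y)\big),\ \xi\Big).
\end{align}
For $u=0$ this is $\sqrt{-t}\,\cC$. We denote by $\|u\|$ the $C^{2,1/2}$ norm of a time slice of $u$ in the self-similar variables $(y,e^{\zeta/2}\xi)$.

A function $V(Y,\xi)$ with values in $\R^{d+1}$ defines a symmetric tensor
\begin{align}\label{eq:hV}
h[V]:=\sum_{a}V_a\,\big(dY_a\otimes d\xi_1+d\xi_1\otimes dY_a\big).
\end{align}
We will see in Section \ref{sec:nonlinear} that MCF in the metric $g_0+h[V]$, linearized in $u$ and $V$, is
\begin{align}\label{eq:linear}
\partial_\zeta w=Lw+e^{-\zeta}\Delta_\xi w+F[V],\qquad
F[V]:=e^{-\zeta/2}\,(\partial_{\xi_1}V)(e^{-\zeta/2}y,\xi)\cdot\nu(y).
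\end{align}
We only consider solutions that are bounded on bounded time intervals. A solution with $V=0$ is called free.

Let $G(\xi,t):=(4\pi t)^{-k/2}e^{-|\xi|^2/4t}$. Let $P$ be the vector-valued function with the components
\[
P_{j\beta}(y,\xi,\zeta):=e^{-\mu_j\zeta}\phi_j(y)\,(\partial_\xi^\beta G)(\xi,e^{-\zeta}),\qquad 1\leq j\leq J,\quad|\beta|<D,
\]
and let $N_*$ be the number of these components. We define
\[
\mathbf{P}(w,\zeta):=\int_{\R^k}\int_\Sigma wP\,d\gamma\,d\xi\in\R^{N_*},\qquad
C_0:=1+\int_{\R^k}\int_\Sigma|P(y,\xi,0)|\,d\gamma\,d\xi .
\]
Each $P_{j\beta}$ solves the adjoint of the free equation. Hence solutions of \eqref{eq:linear} satisfy
\begin{align}\label{eq:conserved}
\frac{d}{d\zeta}\mathbf{P}(w,\zeta)=\mathbf{P}(F[V],\zeta).
\end{align}

The first lemma says that the metric controls all these quantities. Let $\rho:=\min_\Sigma|y|>0$.

\begin{lemma}\label{LM:control}
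There is a linear map $c\mapsto V_c$ from $\R^{N_*}$ to the smooth $\R^{d+1}$-valued functions with compact support in $\{0<|Y|<\rho/e\}\times\R^k$, such that
\[
\int_0^\infty\mathbf{P}(F[V_c],\zeta)\,d\zeta=c .
\]
\end{lemma}

The lemma will be proved in Section \ref{sec:control}. We fix such a map. Then $F[V_c]$ vanishes unless $2\leq\zeta\leq\zeta_*$, for some fixed $\zeta_*$.

The second lemma contains the linear estimates.

\begin{lemma}\label{LM:linear}
For all large $\ell$, the following estimates hold at time $\zeta=\ell$ on the set $|\xi|\leq e^{-\eta\ell/2}$.
\begin{itemize}
\item[(A)] If $w$ solves \eqref{eq:linear} with $V=V_c$ and initial value $w_0$, then
\begin{align}\label{eq:decay}
\|w\|\leq Ce^{\mu\ell}\,\big|\mathbf{P}(w,0)+c\big|+Ce^{-k\ell}\big(\sup|w_0|+|c|\big).
\end{align}
\item[(B)] If $w$ is free, and its initial value is nonnegative and supported in $|\xi|\leq e^{\eta\ell/2}$, then
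\begin{align}\label{eq:harnack}
0\leq w\leq Ce^{\mu\ell}\,\mathbf{P}_{1,0}(w,0).
\end{align}
Here $\mathbf{P}_{1,0}$ is the component with $j=1$ and $\beta=0$.
\end{itemize}
\end{lemma}

The lemma will be proved in Section \ref{sec:linear}.

\subsection{The scales and the metrics}

Let $\kappa>0$ be small, and let $\tau_0$ be large depending on $\kappa$ and $\epsilon$. For $i\geq0$ we define
\begin{align}
\begin{split}
&\tau_i:=(1+\kappa)^i\tau_0,\qquad \ell_i:=\tau_{i+1}-\tau_i=\kappa\tau_i,\qquad r_i:=e^{-\tau_i/2},\\
&\delta_i:=e^{-b\tau_i},\qquad E_i:=e^{k\ell_i}\delta_i,\qquad N_i:=\lceil e^{q\ell_i}\rceil .
\end{split}
\end{align}
At scale $r_i$, the number $E_i$ will bound the distance from a group of flows to the shrinker, and $\delta_i$ will bound the distances within the group. We choose $\kappa$ so small that $b-k\kappa>m/2$ and
\begin{align}\label{eq:kappa}
C_1^{\ell_i+1}E_i\ll E_i^{7/8},\qquad \ell_ie^{\mu\ell_i}E_i^{7/4}\ll E_i^{3/2},\qquad e^{\mu\ell_i}E_i^{3/2}\ll\delta_{i+1}.
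\end{align}
The constant $C_1$ comes from Section \ref{sec:nonlinear} and does not depend on $\kappa$. Such a choice is possible because each side is essentially a power of $e^{-\tau_i}$, and the exponents are strictly ordered when $\kappa=0$. From \eqref{eq:bq} and $\delta_{i+1}=e^{-b\ell_i}\delta_i$ we also have
\begin{align}\label{eq:gain}
e^{\mu\ell_i}\delta_i\ll E_{i+1},\qquad e^{\mu\ell_i}\delta_i/N_i\ll\delta_{i+1}.
\end{align}

Next we build a rooted tree, in which each node $\sigma$ of level $i$ has $N_i$ children. To $\sigma$ we attach a point $p_\sigma$ of the axis, the coordinates
\begin{align}\label{eq:coord}
X=p_\sigma+r_i(Y,\xi),\qquad t=-r_i^2e^{-\zeta},
\end{align}
and the box $B_\sigma:=\{|Y|\leq\tau_i,\ |\xi|\leq\tau_i\}$. The root has level $0$ and center $0$. The centers of the children of $\sigma$ are chosen so that their boxes are pairwise disjoint and lie in
\begin{align}\label{eq:children}
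\{|Y|\leq e^{-\eta\ell_i/2},\ |\xi|\leq e^{-\eta\ell_i/2}\}.
\end{align}
In the coordinates of $\sigma$ these boxes have size $\tau_{i+1}e^{-\ell_i/2}$. So there is room for at least $C^{-1}\tau_{i+1}^{-k}e^{(1-\eta)k\ell_i/2}$ of them, and this exceeds $N_i$ by \eqref{eq:bq}. The Cantor set $Z$ consists of the limits of the points $p_\sigma$ along the infinite branches.

A control is a family $c=(c_\sigma)$ of vectors in $\R^{N_*}$, with $|c_\sigma|\leq C_0E_i$ if $\sigma$ has level $i$. It defines the metric
\begin{align}\label{eq:metric}
(g_c)_{ab}(X):=\delta_{ab}+\sum_\sigma h[V_{c_\sigma}]_{ab}\Big(\frac{X-p_\sigma}{r_i}\Big).
\end{align}
The terms have disjoint supports, which accumulate only at $Z$. A term of level $i$ has $C^m$ norm at most
\[
CE_ir_i^{-m}=Ce^{-(b-k\kappa-m/2)\tau_i}.
\]
Hence $g_c$ is of class $C^m$, is smooth outside $Z$, and satisfies $\|g_c-g_0\|_{C^m}<\epsilon$ if $\tau_0$ is large. Moreover, if a sequence of controls converges node by node, then the metrics converge in $C^m$. We call $c$ finite if only finitely many $c_\sigma$ are nonzero. In that case $g_c$ is smooth.

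\subsection{The nonlinear equation}

The initial time is $-r_0^2$, so that $T=r_0^2$. Let $\Omega_\Sigma$ be the domain bounded by $\Sigma$. We take for $M$ the boundary of a smooth bounded domain that agrees with $r_0\Omega_\Sigma\times\R^k$ near the root box. If $\Sigma$ is a sphere, we take $\{|Y|^2+\psi(\xi)<2d\}$, where $\psi\geq0$ is smooth, convex and proper, and vanishes for $|\xi|\leq2\tau_0$. This domain is convex and its boundary has $H>0$.

We require the leaves to be so close to $M$ that in the root box they are graphs with
\begin{align}\label{eq:root}
\|u\|\leq\delta_0/2 .
\end{align}
Fix a Lipschitz function $f_0$, constant outside a compact set, such that for $|s|\leq1$ the set $\{f_0=s\}$ is $M^s$ and $\{f_0<s\}$ is the domain inside $M^s$. Let $f_c$ be the solution of the level set equation in the metric $g_c$ with initial value $f_0$.

Let $c$ be finite and $|s|\leq1$. By a \emph{flow from $M^s$} we mean a unit-regular integral Brakke flow $\cM$ in the metric $g_c$, starting from $M^s$ and smooth for a short time, such that
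\begin{align}\label{eq:separate}
\begin{split}
&\text{its space-time support lies in }\{f_c=s\},\text{ and meets}\\
&\text{every space-time path from }\{f_c<s\}\text{ to }\{f_c>s\}.
\end{split}
\end{align}
We identify $\cM$ with its space-time area measure. By Appendix \ref{sec:weak}, such flows exist for every $s$, and the pairs $(s,\cM)$ form a compact metrizable space $\mathcal{F}(c)$.

Let $\sigma$ have level $i$. We say that $\cM$ is \emph{graphical at $\sigma$} if, in the coordinates \eqref{eq:coord}, the flow is smooth in $B_\sigma$ at time $\zeta=0$, and equals there the graph of a function $u_0$, with multiplicity one and
\[
\|u_0\|\leq E_i .
\]
In this case we let $w$ be the solution of \eqref{eq:linear} with
\begin{align}\label{eq:defw}
V=V_{c_\sigma},\qquad w_0=\chi(\xi/\tau_i)\,u_0 .
\end{align}
Here $0\leq\chi\leq1$ is a smooth cutoff function, supported in the unit ball and equal to $1$ on the ball of radius $\frac12$.

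\begin{lemma}\label{LM:nonlinear}
Let $c$ be finite and let $\cM$ be graphical at a node $\sigma$ of level $i$. Then in the space-time region
\[
R_\sigma:=\{|Y|\leq\tau_i/2,\ |\xi|\leq\tau_i/2,\ 0\leq\zeta\leq\ell_i\}
\]
the flow is smooth, and equals with multiplicity one the graph of a function $u$ satisfying $\|u\|\leq E_i^{7/8}$. Moreover
\begin{align}\label{eq:approx}
\|u-w\|\leq E_i^{3/2}\qquad\text{on }|\xi|\leq\tau_i^{3/4},\ \text{ for }0\leq\zeta\leq\ell_i .
\end{align}
\end{lemma}

The lemma will be proved in Section \ref{sec:nonlinear}. It makes no assumption on the flow outside $B_\sigma$.

\section{Proof of the Main Theorem \ref{THM:main}}\label{sec:proof}

The proof has three steps. In subsection \ref{subsec:fixed} we choose a control on the first $I$ levels, together with a probability measure on its flows. In subsection \ref{subsec:trap} we show that almost every flow is graphical along some branch, down to level $I$. In subsection \ref{subsec:limit} we let $I\to\infty$.

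\subsection{The choice of the control}\label{subsec:fixed}

We need a version of $\mathbf{P}(w,0)$ that is defined for all flows and is continuous under weak convergence. Let $\sigma$ have level $i$. Near $\sqrt{-t}\,\cC$ we use the normal coordinate $z$ given by $Y=e^{-\zeta/2}(y+z\nu(y))$. Let $\mathcal{J}$ be the density of the space-time area measure of $\sqrt{-t}\,\cC$ with respect to $d\gamma\,d\xi\,d\zeta$. Fix $\varphi\in C_c^\infty(0,1)$ with integral $1$. Let $\Psi_\sigma$ be the function on space-time obtained from
\[
z\,\varphi(\zeta)\,\chi(\xi/\tau_i^{3/4})\,P(y,\xi,\zeta)/\mathcal{J}
\]
by a fixed cutoff in $z$. We define
\[
\Lambda_\sigma(\cM):=\int\Psi_\sigma\,d\cM\in\R^{N_*}.
\]
This is a continuous function of $\cM$.

Suppose that $\cM$ is graphical at $\sigma$. The area element of its graph differs from that of $\sqrt{-t}\,\cC$ by a factor $1+O(E_i^{7/8})$, and removing $\chi$ costs $O(e^{-\tau_i^{3/2}/C})$. Also $\mathbf{P}(w,\zeta)$ is constant for $\zeta\leq2$, by \eqref{eq:conserved}. So Lemma \ref{LM:nonlinear} gives
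\begin{align}\label{eq:measure}
|\Lambda_\sigma(\cM)-\mathbf{P}(w,0)|\leq CE_i^{3/2}\ll\delta_i .
\end{align}
In particular $|\Lambda_\sigma(\cM)|\leq C_0E_i$. For a general flow we replace $\Lambda_\sigma(\cM)$ by its nearest point in the ball of radius $C_0E_i$. This preserves both the continuity and \eqref{eq:measure}.

Next we sort the flows. Let $\theta_\sigma$ be the component of $\Lambda_\sigma$ with $j=1$ and $\beta=0$. On the circle $\R/(10C_0\delta_i\mathbb{Z})$ we choose a continuous partition of unity $\{\psi_{\sigma'}\}$, indexed by the $N_i$ children $\sigma'$ of $\sigma$, such that each $\psi_{\sigma'}$ is supported in an arc of length $20C_0\delta_i/N_i$. We define continuous weights by
\begin{align}
\omega_{\mathrm{root}}:=1,\qquad\omega_{\sigma'}(\cM):=\omega_\sigma(\cM)\,\psi_{\sigma'}\big(\theta_\sigma(\cM)\big).
\end{align}
We say that $\cM$ \emph{belongs to} $\sigma$ if $\omega_\sigma(\cM)>0$. A flow that belongs to $\sigma$ also belongs to all its ancestors and to at least one of its children.

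Let $\Pi(c)$ be the set of probability measures on $\mathcal{F}(c)$ under which $s$ is uniformly distributed on $[-1,1]$.

\begin{proposition}\label{PROP:fixed}
For every $I$ there are a control $c$, vanishing on the levels $i>I$, and a measure $\pi\in\Pi(c)$, such that for all nodes of level at most $I$,
\begin{align}\label{eq:fixed}
\int\omega_\sigma\,(\Lambda_\sigma+c_\sigma)\,d\pi=0 .
\end{align}
\end{proposition}

\begin{proof}
Let $\mathcal{B}$ be the set of controls vanishing on the levels $i>I$. Let $\mathcal{V}$ be the set of families $(a_\sigma,v_\sigma)$, indexed by the nodes of level $i\leq I$, with $0\leq a_\sigma\leq1$ and $|v_\sigma|\leq C_0E_ia_\sigma$. Both sets are finite dimensional, compact and convex. We define
\begin{align*}
\Gamma(c)&:=\Big\{\Big(\int\omega_\sigma\,d\pi,\ \int\omega_\sigma\Lambda_\sigma\,d\pi\Big)_\sigma\ \Big|\ \pi\in\Pi(c)\Big\}\subset\mathcal{V},\\
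\Gamma'(a,v)&:=\big\{c\in\mathcal{B}\ \big|\ a_\sigma c_\sigma+v_\sigma=0\text{ for all }\sigma\big\}.
\end{align*}

The set $\Pi(c)$ is convex. It is nonempty, because a continuous surjection of compact metric spaces induces a surjection on probability measures. By (W2) in Appendix \ref{sec:weak}, the triples $(c,s,\cM)$ with $c\in\mathcal{B}$ and $(s,\cM)\in\mathcal{F}(c)$ form a compact set. So if $c^j\to c$ and $\pi^j\in\Pi(c^j)$, then a subsequence of $\pi^j$ converges to an element of $\Pi(c)$. Since $\omega_\sigma$ and $\Lambda_\sigma$ are continuous, $\Gamma$ has a closed graph and nonempty convex values. The same is clear for $\Gamma'$.

Kakutani's theorem \cite{Kak} gives a fixed point of the correspondence
\[
(c,a,v)\mapsto\Gamma'(a,v)\times\Gamma(c).
\]
This is exactly \eqref{eq:fixed}.
\end{proof}

\subsection{The flows stay close to the shrinker}\label{subsec:trap}

\begin{proposition}\label{PROP:trap}
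Let $c$ and $\pi$ be as in Proposition \ref{PROP:fixed}, and let $\sigma$ have level $i\leq I$. Then the following hold.
\begin{itemize}
\item[(A)] $\pi$-almost every flow belonging to $\sigma$ is graphical at $\sigma$.
\item[(B)] For $\pi\otimes\pi$-almost every pair of flows belonging to $\sigma$, the graph functions at $\sigma$ satisfy $\sup|u_0-u_0'|\leq\delta_i$.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on the level. At the root both statements follow from \eqref{eq:root}. Suppose that they hold at a node $\sigma$ of level $i<I$, and let $\sigma'$ be a child of $\sigma$. We may assume $\int\omega_\sigma\,d\pi>0$, since otherwise there is nothing to prove.

By (B), \eqref{eq:measure} and the definition of $C_0$, almost every pair belonging to $\sigma$ satisfies
\begin{align}\label{eq:spread}
|\Lambda_\sigma(\cM)-\Lambda_\sigma(\cM')|\leq C_0\delta_i .
\end{align}
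By \eqref{eq:fixed}, the vector $-c_\sigma$ is an average of $\Lambda_\sigma(\cM')$ over flows $\cM'$ belonging to $\sigma$. Averaging \eqref{eq:spread} and using \eqref{eq:measure} again, we find for almost every $\cM$ belonging to $\sigma$ that
\[
|\mathbf{P}(w,0)+c_\sigma|\leq C\delta_i .
\]
Now we apply \eqref{eq:decay} and \eqref{eq:approx}. At time $\zeta=\ell_i$ and for $|\xi|\leq e^{-\eta\ell_i/2}$, they give
\[
\|u\|\leq Ce^{\mu\ell_i}\delta_i+Ce^{-k\ell_i}E_i+E_i^{3/2}\leq Ce^{\mu\ell_i}\delta_i\leq E_{i+1}.
\]
Here we used \eqref{eq:kappa} and \eqref{eq:gain}. The time $\zeta=\ell_i$ is the initial time of $\sigma'$. At this time the self-similar variables of $\sigma$ and $\sigma'$ agree, up to a translation along the axis. By \eqref{eq:children}, $\cM$ is graphical at $\sigma'$. This proves (A) for $\sigma'$.

To prove (B), consider a pair of flows belonging to $\sigma'$. The numbers $\theta_\sigma(\cM)$ and $\theta_\sigma(\cM')$ project into the support of $\psi_{\sigma'}$. By \eqref{eq:spread} they differ by at most a tenth of the period. Hence
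\begin{align}\label{eq:bin}
|\theta_\sigma(\cM)-\theta_\sigma(\cM')|\leq20C_0\delta_i/N_i .
\end{align}
Almost every pair starts from two different leaves. Such flows are disjoint, by \eqref{eq:separate}. Since $\Sigma$ is connected, their graphs at $\sigma$ are ordered, say $u_0\geq u_0'$.

The two flows move in the same metric, so $w-w'$ is a free solution. Its initial value is nonnegative and supported in $|\xi|\leq\tau_i\leq e^{\eta\ell_i/2}$. Thus \eqref{eq:harnack} applies. Together with \eqref{eq:approx}, \eqref{eq:measure} and \eqref{eq:bin} it gives, at $\zeta=\ell_i$ and for $|\xi|\leq e^{-\eta\ell_i/2}$,
\[
|u-u'|\leq Ce^{\mu\ell_i}\big(\delta_i/N_i+E_i^{3/2}\big).
\]
By \eqref{eq:kappa} and \eqref{eq:gain}, the right side is at most $\delta_{i+1}$.
\end{proof}

\subsection{Passing to the limit}\label{subsec:limit}

Let $c^I$ be the control from Proposition \ref{PROP:fixed}. Every flow belongs to a chain of nodes running from the root to level $I$. By Proposition \ref{PROP:trap}, for a dense set of $s$ there is a flow from $M^s$ that is graphical at all the nodes of such a chain. By Lemma \ref{LM:nonlinear}, this flow is a graph in each of the corresponding regions $R_\sigma$.

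The graph divides $R_\sigma$ into an inner and an outer part. Both are path connected. The inner parts of consecutive regions intersect, and the first of them contains points at the initial time where $f_0<s$. The outer parts behave in the same way. So \eqref{eq:separate} implies that, in each of these regions, $f=f_{c^I}$ satisfies
\begin{align}\label{eq:sides}
f\leq s\ \text{ in the inner part},\qquad f\geq s\ \text{ in the outer part}.
\end{align}

We pass to a subsequence along which $c^I$ converges node by node to a control $c$, and we define $g:=g_c$. Then $g_{c^I}\to g$ in $C^m$. By the stability of viscosity solutions, $f_{c^I}\to f_c$ locally uniformly.

Now fix any $s\in[-1,1]$, and choose $s_I\to s$ from the dense sets above. Each level has finitely many nodes. So along a further subsequence the chains converge to an infinite branch, and on each $R_\sigma$ of this branch the graph functions converge to a function $u^s_\sigma$. Its graph is a solution of MCF in the metric $g$, it satisfies $\|u_\sigma^s\|\leq E_i^{7/8}$, and \eqref{eq:sides} holds for $f=f_c$. In particular the graph is contained in the level set flow $\{f_c=s\}$.

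Let $p_s\in Z$ be the limit point of the branch. It lies on the axis, and $|p_s-p_\sigma|\leq r_i$ for the node $\sigma$ of level $i$ on the branch. The regions $R_\sigma$ cover the time intervals $[-r_i^2,-r_{i+1}^2]$. Since $\tau_i\to\infty$ and $E_i\to0$, the graphs satisfy \eqref{eq:conv}. This proves the assertion in (2) for every $s$.

To prove (1), fix one such branch for each $s$. Let $S_\sigma$ be the set of $s$ whose branch contains $\sigma$. By \eqref{eq:sides}, the function $u^s_\sigma$ is increasing in $s\in S_\sigma$. We discard those $s\in S_\sigma$ that are not limits of points of $S_\sigma$ from both sides, and those where the monotone function
\[
s\mapsto\int u^s_\sigma\,d\gamma\,d\xi\,d\zeta
\]
is discontinuous. Doing so for all $\sigma$ discards a countable set.

Let $s$ be one of the remaining values, and let $\sigma$ lie on its branch. The functions $u^{s'}_\sigma$ are equicontinuous, so they converge uniformly to $u^s_\sigma$ as $s'\to s$ within $S_\sigma$, from either side. Applying \eqref{eq:sides} to these $s'$, we see that $f_c<s$ in the inner part of $R_\sigma$ and $f_c>s$ in the outer part. Thus $\{f_c=s\}\cap R_\sigma$ is exactly the graph of $u_\sigma^s$. This proves (1), and completes the proof of Theorem \ref{THM:main}.

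\subsection{Proof of Corollary \ref{COR:times}}

Let $\Sigma$ be the circle of radius $\sqrt2$. Then $\mu=1$ and $k=n-1$, so \eqref{eq:dim} is the condition $n\geq m+4$. Let $M$ be the convex hypersurface from Theorem \ref{THM:main}. For small $\vartheta>0$, let $M^s$ be the slice of its Euclidean flow at time $(1-s)\vartheta$. Since $H>0$, these slices form a foliation to which the theorem applies.

The resulting metric $g$ is Euclidean near the leaves, so they are also slices of the flow of $M$ in the metric $g$. As $g$ does not depend on time, the flow of each leaf is a time translate of the flow of $M$. By (1), the flow of $M$ has a singularity modeled on $\mathbb{S}^1\times\R^{n-1}$ at all but countably many times in $[T,T+2\vartheta]$. The set of singular times is closed, so it contains the whole interval.

\section{Proof of Lemma \ref{LM:control}}\label{sec:control}

\begin{proof}
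It suffices to show that the linear map $V\mapsto\int\mathbf{P}(F[V],\zeta)\,d\zeta$ is onto. Suppose that a combination $Q=\sum a_{j\beta}P_{j\beta}$ satisfies
\begin{align}\label{eq:annihilate}
\int F[V]\,Q\,d\gamma\,d\xi\,d\zeta=0
\end{align}
for all smooth $V$ with compact support in $\{0<|Y|<\rho/e\}\times\R^k$. We have to show that all the $a_{j\beta}$ vanish.

The map $(y,\zeta)\mapsto Y=e^{-\zeta/2}y$ from $\Sigma\times\R$ to $\R^{d+1}\setminus\{0\}$ is proper. It is a local diffeomorphism wherever $y\cdot\nu\neq0$, for instance where $|y|$ is maximal. By Sard's theorem there is a small ball $U\subset\{0<|Y|<\rho/e\}$ whose preimage consists of finitely many sheets
\[
Y\mapsto\big(y_a(Y),\zeta_a(Y)\big),\qquad a=1,\dots,a_0,\quad a_0\geq1 .
\]
For fixed $Y$ the times $\zeta_a(Y)$ are distinct, because $y_a=e^{\zeta_a/2}Y$.

In \eqref{eq:annihilate} we take $V$ supported in $U\times\R^k$, integrate by parts in $\xi_1$, and change variables on each sheet. Since $V$ is arbitrary, there are positive functions $\mathcal{J}_a(Y)$ with
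\begin{align}\label{eq:sheets}
\sum_a\mathcal{J}_a(Y)\,(\partial_{\xi_1}Q)(y_a,\xi,\zeta_a)\,\nu(y_a)=0\qquad\text{for all }Y\in U,\ \xi\in\R^k .
\end{align}
For fixed $Y$, the $a$-th term is a polynomial in $\xi$ times $\exp(-e^{\zeta_a}|\xi|^2/4)$. These Gaussians have different widths. If some term were nonzero, the widest nonzero one would dominate the sum along a generic ray in $\R^k$. Hence every term in \eqref{eq:sheets} vanishes.

Since $Q$ decays as $|\xi_1|\to\infty$, it follows that $Q(y,\cdot,\zeta)\equiv0$ for $(y,\zeta)$ in a nonempty open set. The functions $\partial_\xi^\beta G$ are linearly independent. So on this open set
\[
\sum_ja_{j\beta}\,e^{-\mu_j\zeta}\phi_j(y)=0\qquad\text{for each }\beta .
\]
The connected hypersurface $\Sigma$ and the functions $\phi_j$ are real analytic. Therefore the identity holds on all of $\Sigma\times\R$, and the orthogonality of the $\phi_j$ gives $a_{j\beta}=0$.
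\end{proof}

\section{Proof of Lemma \ref{LM:linear}}\label{sec:linear}

\begin{proof}
The propagator of the free equation from time $\zeta'$ to time $\zeta$ is
\begin{align}\label{eq:propagator}
e^{(\zeta-\zeta')L}\otimes\exp\big((e^{-\zeta'}-e^{-\zeta})\Delta_\xi\big).
\end{align}
The second factor is a contraction on $L^\infty$. For the first factor we use two standard facts, which hold for $\zeta\geq1$ because $\Sigma$ is closed. The kernel of $e^{\zeta L}$ with respect to $d\gamma$ lies between $0$ and $Ce^{\mu\zeta}\phi_1(y)\phi_1(y')$. On functions orthogonal to $\phi_1,\dots,\phi_J$, the operator $e^{\zeta L}$ has $L^\infty$ norm at most $Ce^{\mu_{J+1}\zeta}$.

We start with (A). Let $K:=\sup|w_0|+|c|$ and $\mathbf{P}^*:=\mathbf{P}(w,0)+c$. At time $\zeta_*$ we have $|w|\leq CK$. For $\zeta\geq\zeta_*$ the solution is free, and $\mathbf{P}(w,\zeta)=\mathbf{P}^*$ by \eqref{eq:conserved} and Lemma \ref{LM:control}. For these times we decompose
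\[
w=\sum_{j\leq J}e^{\mu_j\zeta}\phi_j(y)\,W_j(\xi,-e^{-\zeta})+w^\perp ,
\]
where $w^\perp(\cdot,\xi,\zeta)$ is orthogonal to $\phi_1,\dots,\phi_J$. By \eqref{eq:propagator} and \eqref{eq:JD},
\[
|w^\perp|\leq CKe^{-k\zeta}.
\]

Each $W_j(\xi,t)$ solves the heat equation for $t\geq-e^{-\zeta_*}$ and is bounded by $CK$. So it extends smoothly to $t=0$, and near $t=0$ its derivatives of any fixed order are bounded by $CK$. The heat kernel representation gives
\[
\partial_\xi^\beta W_j(0,0)=(-1)^{|\beta|}\,\mathbf{P}^*_{j\beta},\qquad|\beta|<D .
\]
Since $\partial_tW_j=\Delta_\xi W_j$, these numbers determine all the Taylor coefficients at $(0,0)$ of parabolic order less than $D$. Hence, near $(0,0)$,
\[
|W_j(\xi,t)|\leq C|\mathbf{P}^*|+CK\big(|\xi|+|t|^{1/2}\big)^D .
\]
For $|\xi|\leq2e^{-\eta\ell/2}$ and $\ell-1\leq\zeta\leq\ell$, we conclude from \eqref{eq:JD} that
\[
|w|\leq Ce^{\mu\ell}|\mathbf{P}^*|+CKe^{\mu\ell-D\eta\ell/2}+CKe^{-k\ell}\leq Ce^{\mu\ell}|\mathbf{P}^*|+CKe^{-k\ell}.
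\]
On this time interval the equation is uniformly parabolic in the variables $(y,e^{\ell/2}\xi)$. Interior estimates now give \eqref{eq:decay}.

For (B), let $|\xi|\leq e^{-\eta\ell/2}$ and $|\xi'|\leq e^{\eta\ell/2}$. Then $|\xi||\xi'|\leq1$, and so
\[
G(\xi-\xi',1-e^{-\ell})\leq Ce^{-|\xi-\xi'|^2/4}\leq CG(\xi',1).
\]
Together with \eqref{eq:propagator} and the kernel bound, this gives
\[
0\leq w(y,\xi,\ell)\leq Ce^{\mu\ell}\int w_0(y',\xi')\,\phi_1(y')\,G(\xi',1)\,d\gamma(y')\,d\xi' ,
\]
which is \eqref{eq:harnack}.
\end{proof}

\section{Proof of Lemma \ref{LM:nonlinear}}\label{sec:nonlinear}

We work in the coordinates \eqref{eq:coord} of $\sigma$, and drop the index $i$ from $\tau_i$, $\ell_i$ and $E_i$.

First we identify the metric near the shrinker. For $0\leq\zeta\leq\ell+1$, a small graph \eqref{eq:graph} lies in the set
\begin{align}\label{eq:shell}
\tfrac{9}{10}\,\rho\,e^{-(\ell+1)/2}\leq|Y|\leq C .
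\end{align}
The terms of \eqref{eq:metric} of level greater than $i$ are supported in $|Y|\leq\rho e^{-1-\ell/2}$. Those of level less than $i$ are supported in $|Y|\geq C^{-1}e^{\ell_{i-1}/2}$. Neither kind meets \eqref{eq:shell}. The other terms of level $i$ are supported outside $B_\sigma$. So in the part of $B_\sigma$ given by \eqref{eq:shell}, the rescaled metric is exactly $g_0+h[V_{c_\sigma}]$, and all derivatives of the last term are $O(E)$.

\subsection{The flow remains a graph}

We claim that there is a constant $C_1$, independent of $\kappa$, with the following property. Let $0\leq\zeta_0\leq\ell$ and $\tau/2\leq R\leq\tau$. Suppose that at time $\zeta_0$ the flow is a smooth graph in the box $\{|Y|,|\xi|\leq R\}$, with
\[
\|u\|\leq K,\qquad E\leq K\leq E^{7/8}.
\]
Then for $\zeta_0\leq\zeta\leq\zeta_0+1$ it is a smooth graph in the box of size $R-e^{-\zeta_0/2}\tau^{3/4}$, with $\|u\|\leq C_1K$.

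To prove the claim we dilate by $e^{\zeta_0/2}$. The time interval becomes $[-1,-e^{-1}]$, and the margin between the two boxes becomes $\tau^{3/4}$. Consider the points at distance at least $\frac13\tau^{3/4}$ from the boundary of the larger box. Comparison with shrinking spheres shows that, among these points, the flow stays within a bounded distance of the axis. We apply (W3) of Appendix \ref{sec:weak} around each such point of the axis. If $\tau_0$ is large, it shows that the flow there is a smooth graph with multiplicity one and small $C^1$ norm.

The graph function solves a uniformly parabolic quasilinear equation
\[
\partial_tu=a^{jl}(\cdot,u,\nabla u)\nabla_j\nabla_lu+a(\cdot,u,\nabla u),
\]
whose structure functions are smooth, with uniform bounds. Since $u=0$ is a solution for the metric $g_0$, we have $a(\cdot,0,0)=O(E)$, and likewise for its derivatives. So $u$ solves a linear equation with bounded coefficients and a source of size $O(E)$.

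Let $x$ be the dilated axial variable, and let $x^0$ be a point at distance at least $\frac23\tau^{3/4}$ from the boundary. On the set $|x-x^0|\leq\frac13\tau^{3/4}$ we compare $\pm u$ with
\[
Ce^{C(t+1)}K+C\exp\Big(C\tau(t+1)-\frac{\tau^{5/4}}{3\sqrt k}\Big)\sum_{l=1}^k\cosh\big(\sqrt\tau\,(x_l-x^0_l)\big).
\]
This is a supersolution, and it exceeds $|u|$ on the parabolic boundary. At $x^0$ its second term is much smaller than $E$. Hence $|u|\leq CK$ there. The local H\"older estimate for the gradient and the local Schauder estimate, both up to the initial time \cite{LSU}, now give $\|u\|\leq C_1K$, and the same bound for the parabolic H\"older norm. This proves the claim.

We apply the claim at the times $\zeta_0=0,1,\dots,\lfloor\ell\rfloor$. The size of the box decreases in total by at most $3\tau^{3/4}<\tau/4$. By \eqref{eq:kappa}, the norm stays below $C_1^{\ell+1}E\leq E^{7/8}$. This proves the first part of the lemma.

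\subsection{Proof of \eqref{eq:approx}}

We begin by deriving \eqref{eq:linear}. In the Euclidean metric, and in the variables $(y,x)$ with $x=e^{\zeta/2}\xi$, the linearized equation is the familiar
\[
\partial_\zeta w=Lw+\Delta_xw-\tfrac12x\cdot\nabla_xw .
\]
In the variables $(y,\xi)$ this is the free equation.

To find the effect of $h=h[V]$, describe $\sqrt{-t}\,\cC$ by a defining function $f(Y,t)$ with $\nabla f=|\nabla f|\nu$. In a metric $g$ the equation of motion is
\[
\partial_tf=\Pi^{ab}\big(\partial_a\partial_bf-\Gamma^c_{ab}\partial_cf\big),\qquad
\Pi^{ab}:=g^{ab}-\frac{\nabla^af\,\nabla^bf}{|\nabla f|_g^2}.
\]
Every nonzero entry of $h$ has one $\xi_1$ index and one $Y$ index. The same then holds for the first variation of $\Pi^{ab}$. Since $f$ does not depend on $\xi$, that variation gives zero against $\partial_a\partial_bf$. The variation of the Christoffel symbols gives
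\[
\Pi^{ab}\big(\partial_ah_{bc}-\tfrac12\partial_ch_{ab}\big)\nu^c=\partial_{\xi_1}V\cdot\nu .
\]
So the outward normal velocity $-\partial_tf/|\nabla f|$ increases by $\partial_{\xi_1}V\cdot\nu$. The normal displacement in \eqref{eq:graph} is $e^{-\zeta/2}u$, and $dt=e^{-\zeta}d\zeta$. This produces the term $F[V]$.

The remaining terms in the equation for $u$ are at least quadratic in $(u,V_{c_\sigma})$. By the first part of the lemma, on $|\xi|\leq\tau/2$ the difference $v:=u-w$ satisfies
\[
\partial_\zeta v=Lv+e^{-\zeta}\Delta_\xi v+Q,\qquad v|_{\zeta=0}=0,
\]
where $Q$ is $O(E^{7/4})$ in the parabolic H\"older norm of the self-similar variables. Also $|w|\leq Ce^{\mu\ell}E$, so $|v|\leq1$ where $|\xi|=\tau/2$.

We compare $\pm v$ with
\[
Ce^{\mu\zeta}\phi_1(y)\Big[\zeta E^{7/4}+\exp\Big(\tau(1-e^{-\zeta})-\frac{\tau^{3/2}}{2\sqrt k}\Big)\sum_{l=1}^k\cosh(\sqrt\tau\,\xi_l)\Big].
\]
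The first term absorbs $Q$. The second term solves the free equation and is at least $1$ where $|\xi|=\tau/2$. On $|\xi|\leq2\tau^{3/4}$ it is smaller than any fixed power of $E$, once $\tau_0$ is large. Hence, on that set,
\[
|v|\leq C\ell e^{\mu\ell}E^{7/4}.
\]
The local Schauder estimate and \eqref{eq:kappa} give \eqref{eq:approx}. The proof is complete.

\appendix

\section{The facts on weak flows}\label{sec:weak}

For the level set equation on a Riemannian manifold we refer to \cite{ES,CGG,Ilm92}. Its viscosity solutions are unique, and depend continuously on the metric in the $C^3$ topology. This is all we use about weak solutions for the limit metric $g$. Brakke flows appear only for smooth metrics that are Euclidean outside a compact set. A Brakke flow is unit-regular if it is smooth near every space-time point of Gaussian density one. We use three standard facts.

\begin{itemize}
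\item[(W1)] \emph{For every finite $c$ and every $s$ there is a flow from $M^s$.}

Elliptic regularization \cite{Ilm94} gives an integral Brakke flow supported in $\{f_c=s\}$, and this flow is unit-regular by \cite{Whi05}. It also gives a space-time integral current with boundary $M^s$, carried by the support of the flow. Together with the initial domain, this current bounds a region in space-time. The multiplicity of the region is locally constant off the support. By the maximum principle, every component of $\{f_c\neq s\}$ reaches the initial time. So the multiplicity is $1$ on $\{f_c<s\}$ and $0$ on $\{f_c>s\}$. This gives \eqref{eq:separate}.

\item[(W2)] \emph{Suppose that $c^j\to c$, where all these controls vanish beyond a fixed level, and that $s_j\to s$. Then any sequence of flows from $M^{s_j}$ in the metrics $g_{c^j}$ has a subsequence converging to a flow from $M^s$ in the metric $g_c$.}

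The metrics converge smoothly. Compactness for integral Brakke flows is proved in \cite{Ilm94}, and unit-regularity passes to limits \cite{Whi05,SW}. The flows are smooth for a uniform short time. Their supports converge in the Hausdorff sense by the monotonicity formula, and $f_{c^j}\to f_c$. So \eqref{eq:separate} passes to the limit.

\item[(W3)] \emph{Let $\cM_j$ be unit-regular integral Brakke flows for $-1\leq t\leq-e^{-1}$, defined in balls that exhaust $\R^{n+1}$. Suppose that their metrics converge to $g_0$ in $C^2_{loc}$, and smoothly near the hypersurfaces $\sqrt{-t}\,\cC$. Suppose that the flows are smooth at time $-1$, and that their slices at this time converge to $\cC$ in $C^1_{loc}$ with multiplicity one. Then on each compact set, for large $j$, the flow $\cM_j$ is a smooth graph over $\sqrt{-t}\,\cC$ with multiplicity one, and the $C^1$ norms of the graphs tend to zero uniformly in $t$.}

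By the avoidance principle, the supports accumulate only on $\sqrt{-t}\,\cC$. Near these hypersurfaces the statement is the usual consequence of the local regularity theorem \cite{Whi05} and of pseudolocality \cite[Theorem 1.5]{INS}, whose proof applies to unit-regular flows.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Ang} S. Angenent, Shrinking doughnuts, in \emph{Nonlinear diffusion equations and their equilibrium states, 3}, Birkh\"auser, 1992.

\bibitem{BK} R. Bamler and B. Kleiner, On the multiplicity one conjecture for mean curvature flows of surfaces, arXiv:2312.02106.

\bibitem{BL} R. Bamler and Y. Lai, Classification of ancient cylindrical mean curvature flows and the Mean Convex Neighborhood Conjecture, arXiv:2512.24524.

\bibitem{Ber} Y. Berchenko-Kogan, Numerically computing the index of mean curvature flow self-shrinkers, \emph{Results Math.} 77 (2022).

\bibitem{CGG} Y.-G. Chen, Y. Giga and S. Goto, Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations, \emph{J. Differential Geom.} 33 (1991).

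\bibitem{CCMS} O. Chodosh, K. Choi, C. Mantoulidis and F. Schulze, Mean curvature flow with generic initial data, \emph{Invent. Math.} 237 (2024).

\bibitem{CCS} O. Chodosh, K. Choi and F. Schulze, Mean curvature flow with generic initial data II, preprint, 2023.

\bibitem{CMS} O. Chodosh, C. Mantoulidis and F. Schulze, Mean curvature flow with generic low-entropy initial data II, preprint, 2023.

\bibitem{CM12} T. Colding and W. Minicozzi, Generic mean curvature flow I: generic singularities, \emph{Ann. of Math.} 175 (2012).

\bibitem{CM15} T. Colding and W. Minicozzi, Uniqueness of blowups and \L ojasiewicz inequalities, \emph{Ann. of Math.} 182 (2015).

\bibitem{CM16} T. Colding and W. Minicozzi, The singular set of mean curvature flow with generic singularities, \emph{Invent. Math.} 204 (2016).

\bibitem{DHS} J. M. Daniels-Holgate, O. Hershkovits and G. Sz\'ekelyhidi, Generic mean curvature flow has finitely many singularities, arXiv:2610.12763.

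\bibitem{ES} L. C. Evans and J. Spruck, Motion of level sets by mean curvature I, \emph{J. Differential Geom.} 33 (1991).

\bibitem{FHW} H. Fang, Y. Han and Z. Wang, Structure of singular sets for mean convex mean curvature flows, arXiv:2612.28123.

\bibitem{Gang} Z. Gang, On the dynamics of formation of generic singularities of mean curvature flow, arXiv preprint, 2017.

\bibitem{Hui} G. Huisken, Asymptotic behavior for singularities of the mean curvature flow, \emph{J. Differential Geom.} 31 (1990).

\bibitem{Ilm92} T. Ilmanen, Generalized flow of sets by mean curvature on a manifold, \emph{Indiana Univ. Math. J.} 41 (1992).

\bibitem{Ilm94} T. Ilmanen, Elliptic regularization and partial regularity for motion by mean curvature, \emph{Mem. Amer. Math. Soc.} 108 (1994).

\bibitem{Ilm03} T. Ilmanen, Problems in mean curvature flow, 2003.

\bibitem{INS} T. Ilmanen, A. Neves and F. Schulze, On short time existence for the planar network flow, \emph{J. Differential Geom.} 111 (2019).

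\bibitem{Kak} S. Kakutani, A generalization of Brouwer's fixed point theorem, \emph{Duke Math. J.} 8 (1941).

\bibitem{LSU} O. Ladyzhenskaya, V. Solonnikov and N. Ural'tseva, \emph{Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., 1968.

\bibitem{SW} F. Schulze and B. White, A local regularity theorem for mean curvature flow with triple edges, \emph{J. Reine Angew. Math.} 758 (2020).

\bibitem{Sim} L. Simon, Stable minimal hypersurfaces in $\R^{N+1+\ell}$ with singular set an arbitrary closed $K\subset\{0\}\times\R^\ell$, \emph{Ann. of Math.} 197 (2023).

\bibitem{SX} A. Sun and J. Xue, Mean curvature flows with cylindrical singularities II: stability and genericity, arXiv:2609.19390.

\bibitem{Tsi} R. Tsiamis, Mean curvature flows with prescribed singular sets, arXiv:2604.14139.

\bibitem{Whi00} B. White, The size of the singular set in mean curvature flow of mean-convex sets, \emph{J. Amer. Math. Soc.} 13 (2000).

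\bibitem{Whi05} B. White, A local regularity theorem for mean curvature flow, \emph{Ann. of Math.} 161 (2005).

\bibitem{Whit} H. Whitney, A function not constant on a connected set of critical points, \emph{Duke Math. J.} 1 (1935).

\end{thebibliography}

\end{document}
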